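\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\HW}{\mathsf{HW}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\CCad}{\mathsf{CC}^{\mathrm{ad}}}
\newcommand{\CCnd}{\mathsf{CC}^{\mathrm{nd}}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{The adaptive composition complexity of majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider decision trees in which every node asks for the value of an arbitrary boolean function of at most $k$ variables. We prove that for all $k\le n/\log n$, any such tree computing the majority of $n$ bits has depth
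\[
\Omega\left(\frac nk\sqrt{\log k}\right).
\]
Lecomte, Ramakrishnan, and Tan (CCC~'22) proved the optimal bound $\Omega(\frac nk\log k)$ for queries that are fixed in advance, provided that $k\le n^{1-\varepsilon}$. For adaptive queries, no bound of larger order than $n/k$ was known for majority. Our result proves their conjecture that $O(\sqrt n)$ adaptive queries of $O(\sqrt n)$ variables each cannot compute majority. It does not follow from any depth-3 size lower bound, since majority is now known to have depth-3 circuits of size $2^{O(\sqrt n)}$.

The adaptive bound is a factor $\sqrt{\log k}$ below the best upper bound. We narrow this factor to $\log\log n$ when $n/k$ is polylogarithmic. We also extend the optimal non-adaptive bound to all $k\le n/\log n$, and show that nondeterminism lowers the complexity to $o(\frac nk\log k)$ but not to $O(\frac nk)$.
\end{abstract}

\section{Introduction}

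Suppose that we want to add up $n$ bits, but each step of the computation may inspect only a few of them and must summarize what it saw in a single bit. Call a boolean function \emph{$k$-local} if it depends on at most $k$ variables. The following two measures count the steps needed, first when they are planned in advance, and then when each may be chosen in light of the earlier answers.

\begin{definition}[composition complexity]
The \emph{$k$-composition complexity} $\CC_k(f)$ is the least $m$ for which $f=h(g_1,\ldots,g_m)$, with every $g_j$ $k$-local and $h$ arbitrary \cite{HR15,LRT22}. The \emph{adaptive $k$-composition complexity} $\CCad_k(f)$ is the least depth of a \emph{$k$-local decision tree} for $f$, that is, a binary decision tree whose nodes query $k$-local functions \cite{CP22,GG26}.
\end{definition}

Parity has complexity $\lceil n/k\rceil$ under both measures. Following \cite{LRT22}, we take this as the benchmark, and call the ratio of a function's complexity to $n/k$ its \emph{overhead}.

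\subsection{This work}

Majority can be computed by cutting the input into blocks of size $k$ and asking for the binary digits of the weight of each block. This has overhead $O(\log k)$. The main theorem of Lecomte, Ramakrishnan, and Tan \cite{LRT22} says that no non-adaptive scheme does better when $k\le n^{1-\varepsilon}$. They left the adaptive case open, and to our knowledge no superconstant overhead has been proved there for majority. We prove one.

\begin{theorem}[Main theorem]\label{thm:main}
For all $n\ge4$ and $2\le k\le n/\log n$,
\[
\CCad_k(\Maj_n)\ \ge\ \Omega\left(\frac nk\cdot\max\left\{\sqrt{\log k},\ \frac{\log k}{\log (n/k)}\right\}\right).
\]
\end{theorem}

When $n/k$ is polylogarithmic, this is within a factor $O(\log\log n)$ of the upper bound. In general a factor of $\sqrt{\log k}$ remains, and we have not been able to remove it.

For non-adaptive queries we obtain the optimal overhead on a wider range. The bound proved in \cite{LRT22} is $\Omega(\frac nk\min\{\log k,\log\frac nk\})$, and we improve the second term exponentially.

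\begin{theorem}\label{thm:nonadaptive}
For all $2\le k\le n$, $\CC_k(\Maj_n)\ge\Omega(\frac nk\min\{\log k,\frac nk\})$. In particular, $\CC_k(\Maj_n)=\Theta(\frac nk\log k)$ for all $2\le k\le n/\log n$.
\end{theorem}

Our method also reaches past decision trees. Let the \emph{nondeterministic} composition complexity $\CCnd_k(f)$ be the least $d$ such that $f$ is an OR of at most $2^d$ functions, each of which is an AND of at most $d$ functions that are $k$-local. Listing the accepting leaves of a tree shows that $\CCnd_k\le\CCad_k\le\CC_k$.

\begin{theorem}\label{thm:nondet}
For all $16\le k\le n/\log n$,
\[
\Omega\left(\frac nk(\log k)^{1/3}\right)\ \le\ \CCnd_k(\Maj_n)\ \le\ O\left(\frac nk\sqrt{\log k\,\log\log k}\right).
\]
If moreover $\log(n/k)\le\sqrt{\log k}$, the lower bound improves to $\Omega(\frac nk\sqrt{\log k})$.
\end{theorem}

Thus the $\log k$ overhead of \cite{LRT22} fails under nondeterminism. When $n/k$ is polylogarithmic, Theorems~\ref{thm:main} and~\ref{thm:nondet} also separate the adaptive and nondeterministic measures.

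\subsection{Motivation and implications}

\subsubsection{A stronger outer function}

In \cite[Section~6.1]{LRT22}, two conjectures are proposed as the next steps beyond non-adaptive composition. One of them asserts that $\Maj_n$ is not a decision tree of depth $O(\sqrt n)$ over functions of $O(\sqrt n)$ variables. Theorem~\ref{thm:main} proves it, with room to spare.

\begin{corollary}
If a $k$-local decision tree of depth $d$ computes $\Maj_n$, then
\[
\max\{d,k\}\ge\Omega\big(\sqrt n\,(\log n)^{1/4}\big).
\]
\end{corollary}

\begin{proof}
Let $K=\max\{d,k\}$. We may assume that $2\le K\le n/\log n$. The tree is $K$-local and has depth at most $K$, so $K^2\ge\Omega(n\sqrt{\log K})$. This forces $\log K\ge\Omega(\log n)$, and the claim follows.
\end{proof}

\subsubsection{Local decision trees versus depth-3 circuits}

\paragraph*{Why circuit lower bounds do not help.}
A $k$-local decision tree of depth $d$ is an OR of at most $2^d$ CNFs of width $k$. This simulation has been the main source of lower bounds for such trees \cite{GG26}. For majority it cannot give a superconstant overhead. Lecomte and Ramakrishnan \cite{LR26} recently presented depth-3 circuits of size $2^{O(\sqrt n)}$ for majority, and their construction yields an OR of $2^{O(n/k)}$ CNFs of width $k$ \cite{GKP26}. So Theorem~\ref{thm:main} shows that the simulation can lose an unbounded factor in the exponent.

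\paragraph*{What the new circuits need.}
The circuit of \cite{LR26} is an OR of $2^{O(\sqrt n)}$ tests. Each test is an AND of $\Theta(n)$ functions that are $O(\sqrt n)$-local. By Theorem~\ref{thm:nondet}, no construction of this shape can work with only $O(\sqrt n)$ local functions per test.

\subsection{Our techniques}

\paragraph*{Why adaptivity is an obstacle.}
The proof in \cite{LRT22} shows that if the queries determine the Hamming weight, then their answers noticeably reveal any variable that few of them read. This is false for adaptive queries. Take a block containing $x_i$, and first ask for its parity $b$. If $w$ is the weight of the rest of the block, then the whole block has weight $2\lfloor(w+1-b)/2\rfloor+b$. So the tree can learn the weight of the block, and nothing else about it, while reading $x_i$ only once. We therefore work with a single accepting path, viewed as a certificate that the weight is large.

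\paragraph*{Colorings give characters.}
Color the queries on the path. After fixing the variables that are not read by just one color, the certificate becomes a product over the colors. On an accepted input of weight $\lceil n/2\rceil$, the weight of each factor is then forced. This yields a function of modulus $1$, similar to a Fourier character, that equals $1$ on all such inputs. A set on which many nearly orthogonal functions are all equal to $1$ must be small.

\paragraph*{Seeds give many colorings.}
The main difficulty is to find enough colorings whose characters are nearly orthogonal, when the queries may overlap in any way. We sample random variables, called seeds, and give all the queries that read a seed the same color. A pair of colorings has a short description, so if it distinguishes many seeds then it distinguishes many variables. This step is an Occam's razor argument in the sense of \cite{BEHW87}.

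\paragraph*{Paying only for the queries that read a seed.}
The seeds are chosen without looking at the path. This lets us prove a form of Kraft's inequality in which the queries that read no seed are free. It is here that we use the fact that the certificates come from one tree.

\subsection{Related work}

\paragraph*{Non-adaptive composition.}
Hrube\v{s} and Rao \cite{HR15} proved polynomial overheads for specially constructed functions, and Golovnev and Gurumukhani \cite{GG26} obtained larger ones using sumset dispersers. Neither result applies to majority. Theorem~\ref{thm:nonadaptive} uses the Hamming weight bound of \cite{LRT22} as a black box. Our contribution to it is a more efficient reduction from majority.

\paragraph*{Adaptive composition.}
Chistopolskaya and Podolskii \cite{CP22} showed that $2$-local decision trees for majority have depth $n-o(n)$. Golovnev and Gurumukhani \cite{GG26} related local decision trees to several frontier problems in circuit complexity, and reported that the best known overhead for any explicit function was constant. The depth-3 lower bound of OpenAI \cite{Ope26} (see also \cite{LZ26}) now implies a superconstant overhead at $k=\sqrt n$ for a function designed for that purpose.

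\paragraph*{Branching programs and communication.}
Isolating variables that are read by disjoint parts of a computation, and then cutting and pasting inputs, is a classical method for branching programs \cite{AM86,BPRS90,BSSV03}. Lemma~\ref{lem:character} and the proof of Theorem~\ref{thm:nonadaptive} use this method. The upper bound in Theorem~\ref{thm:nondet} adapts Behrend's construction \cite{Beh46} as it is used in number-on-the-forehead protocols \cite{CFL83,LPS19}. Like the tests of \cite{LR26}, it compares blocks two at a time.

\section{Preliminaries}

Logarithms are in base $2$, and all hidden constants are absolute. We write $|x|$ for the Hamming weight of $x\in\zo^n$, $x_B$ for its restriction to $B\subseteq[n]$, and $\mu$ for the uniform measure. Let $t=\lceil n/2\rceil$, so that $\Maj_n(x)=1$ exactly when $|x|\ge t$. The \emph{middle slice} is $M=\{x:|x|=t\}$. Since $\binom nt$ is a largest binomial coefficient, $\mu(M)\ge1/(n+1)$.

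\subsection{Certificates}

Each $k$-local function comes with a set of at most $k$ variables that it \emph{reads}. It depends on no other variable, and it need not depend on all of these.

\begin{definition}[certificate]
Let $q$ be a positive integer. A \emph{$q$-certificate} is a list of $d\le qn/k$ functions, called \emph{checks}, that are $k$-local and read sets $S_1,\ldots,S_d$, such that
\begin{enumerate}
\item[(i)] $S_1\cup\cdots\cup S_d=[n]$;
\item[(ii)] every input on which all checks equal $1$ has weight at least $t$.
\end{enumerate}
We write $L$ for the set of inputs on which all checks equal $1$, and $J_i=\{j:i\in S_j\}$ for the nonempty set of checks that read variable $i$.
\end{definition}

\begin{fact}[padding]\label{fact:pad}
Let $q=\lceil dk/n\rceil+2$. Suppose that an AND of at most $d$ functions that are $k$-local accepts no input of weight less than $t$. Then it can be made into a $q$-certificate by adding checks that always equal $1$. If it accepts some input of $M$, then $d\ge qn/(7k)$.
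\end{fact}

\begin{proof}
Add $\lceil n/k\rceil\le2n/k$ constant checks that together read every variable. If $x\in M$ is accepted, then the original functions read all $t$ of its ones, since otherwise a lighter input would be accepted too. So $dk\ge n/2$, and $q\le dk/n+3\le7dk/n$.
\end{proof}

\subsection{Seeds and cells}

When $n\ge16qk$, we set $r=\lfloor n/(16qk)\rfloor\ge1$. Then
\begin{equation}\label{eq:r}
16qr\ \le\ n/k\ \le\ 32qr.
\end{equation}

\begin{definition}[seeds, cells]
The \emph{seeds} are a sequence $\sigma=(\sigma_1,\ldots,\sigma_r)\in[n]^r$. Given a $q$-certificate, let $F=J_{\sigma_1}\cup\cdots\cup J_{\sigma_r}$ be the set of checks that read a seed. A \emph{cell} is a subcube obtained by assigning values to exactly the variables in $\bigcup_{j\notin F}S_j$.
\end{definition}

The cells partition $\zo^n$. Every check outside $F$ is constant on each cell, and variable $i$ is free in a cell exactly when $J_i\subseteq F$.

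\section{The less it checks, the less it accepts}

\paragraph*{The key lemma.}
One might expect a certificate with few checks to accept many inputs. On the middle slice the opposite holds: with few checks, a certificate can exclude all lighter inputs only by being very restrictive. Our key lemma says that this is so inside every cell.

\begin{lemma}[key lemma]\label{lem:key}
Let $q\ge1$ and $s\ge11q$ be integers such that $n\ge16qk$ and
\begin{equation}\label{eq:hyp}
\log k\ \ge\ 104\cdot\min\big\{\,q\log s,\ \ q\log(n/k)+\log s\,\big\}.
\end{equation}
Fix a $q$-certificate. With probability at least $1/2$ over uniformly random seeds, $|F|\le8qr$ and every cell $Q$ satisfies
\[
\mu(L\cap M\cap Q)\ \le\ \big(4s^{-1/4}\big)^r\,\mu(Q).
\]
\end{lemma}

The proof is in Section~\ref{sec:key}. The smaller $q$ is, the larger we may take $s$. Summing over cells gives $\mu(L\cap M)\le2^{-\Omega(n\log k/(kq^2))}$ whenever $q$ is at most a small constant times $\sqrt{\log k}$.

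\paragraph*{Counting leaves loses a factor of $q$.}
A tree of depth $qn/k$ may have $2^{qn/k}$ leaves, so counting them would give only $q\ge\Omega((\log k)^{1/3})$. The cells let us pay for $8qr=O(n/k)$ queries instead of $qn/k$.

Consider a $k$-local decision tree in which the path to each accepting leaf $\ell$, after padding, is a $q$-certificate. Fix seeds $\sigma$, the same for all leaves. Let $L_\ell$ and $F_\ell$ be the sets $L$ and $F$ of the certificate of $\ell$, and let $\mathcal Q_\ell$ be the set of its cells that intersect $L_\ell$.

\begin{lemma}[Kraft's inequality for cells]\label{lem:kraft}
$\displaystyle\sum_{\ell\ \mathrm{accepting}}\ \sum_{Q\in\mathcal Q_\ell}2^{-|F_\ell|}\mu(Q)\le1$.
\end{lemma}

\begin{proof}
Draw a uniform input $x$ and walk down from the root. At a node whose query reads a seed, choose a child by a fresh fair coin. At any other node, follow the answer of the query on $x$.

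Let $Q\in\mathcal Q_\ell$. The checks outside $F_\ell$ are constant on $Q$, and they equal $1$ there because $Q$ intersects $L_\ell$. So if $x\in Q$, the walk ends at $\ell$ provided that at most $|F_\ell|$ coins fall the right way. The event that $x\in Q$ and the walk ends at $\ell$ therefore has probability at least $2^{-|F_\ell|}\mu(Q)$. These events are disjoint for distinct pairs $(\ell,Q)$.
\end{proof}

\paragraph*{A lower bound for majority, assuming Lemma~\ref{lem:key}.}
We prove a slightly stronger form of Theorem~\ref{thm:main}. By averaging, it also applies to randomized trees with one-sided error.

\begin{theorem}\label{thm:formal}
Let $n\ge4$ and $2\le k\le n/\log n$. Suppose that a $k$-local decision tree of depth $d$ accepts no input of weight less than $t$ and accepts at least half of $M$. Then
\[
d\ \ge\ \Omega\left(\frac nk\cdot\max\left\{\sqrt{\log k},\ \frac{\log k}{\log(n/k)}\right\}\right).
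\]
\end{theorem}

\begin{proof}
Let $q=\lceil dk/n\rceil+2$. By Fact~\ref{fact:pad}, each accepting path gives a $q$-certificate, and $d\ge qn/(7k)$. So it is enough to show that
\[
42000\,q\cdot\min\{q,\log(n/k)\}>\log k.
\]
Suppose not, and let $s=2^{400q}$. Since $\log(n/k)\ge1$, we have $q\log(n/k)+\log s\le401q\log(n/k)$, and of course $q\log s=400q^2$. Hence \eqref{eq:hyp} holds. Also $s\ge11q$ and $n/k\ge\log n\ge\log k\ge16q$, so Lemma~\ref{lem:key} applies to every accepting leaf.

Say that an accepting leaf is \emph{good} for $\sigma$ if the conclusion of Lemma~\ref{lem:key} holds for it. For every $\sigma$,
\begin{align*}
\sum_{\ell\ \mathrm{good}}\mu(L_\ell\cap M)
&\le\big(4s^{-1/4}\big)^r\sum_{\ell\ \mathrm{good}}\ \sum_{Q\in\mathcal Q_\ell}\mu(Q)
\tag{by the bound in each cell}\\
&\le\big(4s^{-1/4}\big)^r\,2^{8qr}
\tag{by Lemma~\ref{lem:kraft}, as $|F_\ell|\le8qr$}\\
&\le2^{-90qr}
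\tag{because $s=2^{400q}$}\\
&\le n^{-2}.
\tag{because $32qr\ge n/k\ge\log n$}
\end{align*}
On the other hand, each accepting leaf is good with probability at least $1/2$, and the sets $L_\ell$ cover at least half of $M$. So the left-hand side has expectation at least $\mu(M)/4\ge1/(4n+4)$. This exceeds $n^{-2}$, because $n\ge k\ge2^{42000}$, and we have a contradiction.
\end{proof}

\section{From adaptive queries to the neighboring models}

\subsection{Nondeterministic composition}

\begin{proof}[Proof of Theorem~\ref{thm:nondet}]
We treat the two directions in turn.

\paragraph*{Lower bounds.}
Let $d=\CCnd_k(\Maj_n)$, $q=\lceil dk/n\rceil+2$ and $s=2^{400q^2}$. By Fact~\ref{fact:pad}, $M$ is covered by at most $2^d$ sets $L$ of $q$-certificates, and $d\ge qn/(7k)$.

Suppose that \eqref{eq:hyp} holds. Then $n/k\ge\log k\ge16q$, so Lemma~\ref{lem:key} applies. For each certificate, pick seeds for which its conclusion holds, and sum over the cells. Since $d\le qn/k\le32q^2r$ by \eqref{eq:r}, we get
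\[
\frac1{n+1}\ \le\ \mu(M)\ \le\ 2^d\big(4s^{-1/4}\big)^r\ \le\ 2^{-66q^2r}\ \le\ n^{-2},
\]
which is false. So \eqref{eq:hyp} fails, which means that
\[
\log k<41600\,q^3\qquad\text{and}\qquad\log k<104\big(q\log(n/k)+400q^2\big).
\]
The first inequality gives $q\ge\Omega((\log k)^{1/3})$. When $\log(n/k)\le\sqrt{\log k}$, the second gives $q\ge\Omega(\sqrt{\log k})$.

\paragraph*{Upper bound.}
Let $b=\lceil\sqrt{\log k/\log\log k}\,\rceil$, so that $2\le b\le n/k$, and let $D=\lceil\log_b(k+1)\rceil$. Split the variables into $p=O(n/k)$ blocks of size at most $k/2$, allowing empty blocks so that $b$ divides $p$. Arrange the blocks into groups of $b$. Let $v_u\in\{0,\ldots,b-1\}^D$ be the vector of base-$b$ digits of the weight of block $u$.

A \emph{guess} specifies the following for each group: a vector $z\in\{0,\ldots,b^2-1\}^D$, and integers $\alpha_{uu'},\beta_u\in\{0,\ldots,Db^3\}$ for all blocks $u,u'$ in the group. A guess is \emph{admissible} if every group satisfies
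\[
\sum_{u,u'}\alpha_{uu'}-2\sum_u\beta_u+\|z\|_2^2=0,
\]
and the numbers $\sum_{e=0}^{D-1}z_eb^e$ add up to at least $t$ over all groups. For each admissible guess, take the AND of all the conditions
\[
\langle v_u,v_{u'}\rangle=\alpha_{uu'}\qquad\text{and}\qquad\langle v_u,z\rangle=\beta_u.
\]
Each condition reads at most two blocks, so it is $k$-local.

If all conditions hold, then $\|\sum_uv_u-z\|_2^2=0$ in every group. So each group has weight $\sum_ez_eb^e$, and $|x|\ge t$. Conversely, if $|x|\ge t$, then taking $z=\sum_uv_u$ and the true inner products gives an admissible guess whose conditions hold. The OR over admissible guesses is therefore $\Maj_n$.

Each AND has $O(pb)$ conditions. The logarithm of the number of guesses is
\[
\frac pb\cdot O\big(D\log b+b^2\log(Db)\big)=O\left(\frac pb\log k+pb\log\log k\right).
\]
Both quantities are $O(\frac nk\sqrt{\log k\,\log\log k})$.
\end{proof}

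\subsection{Non-adaptive composition}

We use the following result, in which $\HW_N(y)=|y|$ for $y\in\zo^N$.

\begin{fact}[{\cite[Section~3]{LRT22}}]\label{fact:hw}
There is a constant $C$ with the following property. If $\HW_N=h(g_1,\ldots,g_m)$ for boolean functions $g_j$, and each variable is read by at most $q\ge1$ of them, then $m\ge N\cdot2^{-Cq}$.
\end{fact}

The reduction in \cite{LRT22} picks arbitrary control variables and discards every variable that shares a query with one of them. This limits the number of control variables to roughly $n/k$. We instead choose the free and control variables together, by coloring the queries.

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Let $\Maj_n=h(g_1,\ldots,g_m)$ with each $g_j$ $k$-local. Every variable is read, so $mk\ge n$. Let $q=\lceil2mk/n\rceil\le3mk/n$. It suffices to show that $q\ge n/(4k)$ or $q\ge\Omega(\log k)$, so assume that $qk<n/4$.

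\paragraph*{Finding two large separated sets.}
Let $V$ be the set of variables read by at most $q$ inner functions. By Markov's inequality, $|V|\ge n/2$. Each variable of $V$ shares an inner function with at most $qk<n/4$ variables, itself included. So at least $n^2/8$ ordered pairs in $V\times V$ share no inner function.

Give each inner function a uniformly random color in $\{1,2\}$, and let $B_a$ be the set of variables in $V$ that are read only by color $a$. Each of the pairs above lies in $B_1\times B_2$ with probability at least $4^{-q}$. Hence some coloring has $|B_1||B_2|\ge4^{-q}n^2/8$. For this coloring, the disjoint sets $B_1$ and $B_2$ both have size at least $N=\lceil4^{-q}n/8\rceil$. Shrink them to size exactly $N$.

\paragraph*{Recovering the Hamming weight.}
Since $N\le\lfloor n/2\rfloor$, we have $0\le t-N\le n-2N$. Fix the variables outside $B_1\cup B_2$ so that exactly $t-N$ of them are ones. On inputs $y\in\zo^{B_1}$ and $z\in\zo^{B_2}$, majority now tests whether $|y|+|z|\ge N$. Functions of color $1$ depend only on $y$, and functions of color $2$ depend only on $z$.

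If $|y|<|y'|$, take any $z$ of weight $N-|y'|$. Majority differs on $(y,z)$ and $(y',z)$, so some function of color $1$ differs on $y$ and $y'$. Thus the functions of color $1$ determine $|y|$, and Fact~\ref{fact:hw} gives
\[
\frac{qn}{2k}\ \ge\ m\ \ge\ N\cdot2^{-Cq}\ \ge\ \frac n8\cdot2^{-(C+2)q}.
\]
So $k\le4q\,2^{(C+2)q}$, and $q\ge\Omega(\log k)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Throughout this section $\omega=e^{2\pi\sqrt{-1}/s}$, where $s\ge2$. For an integer $a$ not divisible by $s$,
\begin{equation}\label{eq:cos}
\left|\frac{1+\omega^a}2\right|=\left|\cos\frac{\pi a}s\right|\le\cos\frac\pi s\le e^{-4/s^2},
\end{equation}
because $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$.

\subsection{Warmup: disjoint blocks}

We begin with checks that do not overlap. Direct counting would settle this case, but the following argument is the one that generalizes.

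\begin{proposition}
Suppose that the sets $S_1,\ldots,S_d$ of a certificate partition $[n]$ into blocks of size $k\ge s^3$. Then $\mu(L\cap M)\le(2/s)^d$.
\end{proposition}

\begin{proof}
Assume that $L\cap M$ is nonempty. The set $L$ is a product over the blocks, and it contains nothing lighter than $t$. So in block $j$, every $x\in L\cap M$ has the least weight $w_j$ that check $j$ accepts. For $c\in[s]^d$, the function
\[
\phi_c(x)=\prod_j\omega^{c_j(|x_{S_j}|-w_j)}
\]
therefore equals $1$ on $L\cap M$, and so does the average $\Phi=\E_c\phi_c$. By \eqref{eq:cos},
\[
\mu(L\cap M)\le\E_x|\Phi(x)|^2=\E_{c,c'}\E_x\big[\phi_c(x)\overline{\phi_{c'}(x)}\big]\le\left(\frac1s+e^{-4k/s^2}\right)^d\le\left(\frac2s\right)^d.\qedhere
\]
\end{proof}

\subsection{General case}

When checks overlap, the weight of $x_{S_j}$ need not be determined. We replace blocks by color classes.

\paragraph*{Characters from colorings.}
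Fix a $q$-certificate. A \emph{coloring} is a map $\gamma:[d]\to\{0,1,\ldots,s\}$, where $0$ means uncolored. For $a\in[s]$, let
\[
B_a(\gamma)=\{i\in[n]:\gamma(j)=a\text{ for all }j\in J_i\}.
\]
These sets are disjoint, since each $J_i$ is nonempty. Let $B(\gamma)$ be their union.

\begin{lemma}[one character per coloring]\label{lem:character}
For every coloring $\gamma$ there is a function $\phi_\gamma$ on $\zo^n$ that equals $1$ on $L\cap M$ and has the form
\[
\phi_\gamma(x)=\psi_\gamma(x)\prod_{a=1}^s\omega^{a\,|x_{B_a(\gamma)}|},
\]
where $|\psi_\gamma|=1$ everywhere and $\psi_\gamma$ does not depend on the variables in $B(\gamma)$.
\end{lemma}

\begin{proof}
Write $B_a$ and $B$ for short. Suppose that $x,x'\in L\cap M$ agree outside $B$, and let $a\in[s]$. Let $z$ agree with $x'$ on $B_a$ and with $x$ elsewhere.

A check of color $a$ reads nothing in $B\setminus B_a$, so it sees the same values on $z$ as on $x'$. Any other check reads nothing in $B_a$, so it sees the same values on $z$ as on $x$. Hence $z\in L$, and
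\[
t\le|z|=t-|x_{B_a}|+|x'_{B_a}|.
\]
Exchanging the roles of $x$ and $x'$ shows that $|x_{B_a}|=|x'_{B_a}|$.

So there is a function $w_a$ of the variables outside $B$ such that $|x_{B_a}|=w_a(x)$ for all $x\in L\cap M$. (Set it to $0$ on assignments that have no extension in $L\cap M$.) Take $\psi_\gamma(x)=\prod_a\omega^{-a\,w_a(x)}$.
\end{proof}

Say that a pair of colorings $(\gamma,\gamma')$ \emph{separates} variable $i$ if $i\in B_a(\gamma)\cap B_{a'}(\gamma')$ for some distinct $a,a'\in[s]$.

\begin{lemma}[separation gives orthogonality]\label{lem:orth}
Let $Z$ be the set of variables separated by $(\gamma,\gamma')$, and let $Q$ be a subcube in which all variables of $Z$ are free. Then
\[
\Big|\E_{x\in Q}\big[\phi_\gamma(x)\overline{\phi_{\gamma'}(x)}\big]\Big|\le e^{-4|Z|/s^2}.
\]
\end{lemma}

\begin{proof}
Since $Z\subseteq B(\gamma)\cap B(\gamma')$, neither $\psi_\gamma$ nor $\psi_{\gamma'}$ depends on $x_Z$. So
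\[
\phi_\gamma(x)\overline{\phi_{\gamma'}(x)}=\rho(x)\prod_{i\in Z}\omega^{(a_i-a'_i)x_i},
\]
where $a_i\ne a_i'$ are the two colors of $i$, and $\rho$ has modulus $1$ and does not depend on $x_Z$. Average over $x_Z$ first and apply \eqref{eq:cos}.
\end{proof}

\paragraph*{Proof overview.}
It remains to find a distribution on colorings such that two independent samples separate many variables, except with probability about $s^{-r/4}$. Coloring the checks independently does not work. If they form two layers, each reading every variable once, then with probability $2^{-O(d)}$ the layers receive disjoint sets of colors, however large $s$ is. In that event $B(\gamma)$ is empty. The seeds tell us which checks to color together.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Set
\[
N=8qr,\qquad\Lambda=\min\big\{s^{24q},\ (n/k)^{8q}s^2\big\},\qquad\eta=(16\Lambda)^{-4}.
\]
Since $s\ge11$, we have $16\le5\log s$. Therefore
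\[
\log(s^3/\eta)\le8\log s+4\log\Lambda\le\min\big\{104q\log s,\ 32q\log(n/k)+16\log s\big\}.
\]
By \eqref{eq:hyp}, this shows that
\begin{equation}\label{eq:eta}
k\ge s^3/\eta.
\end{equation}

\paragraph*{A small family of pairs of colorings.}
Given $W\subseteq[d]$, a map $\pi:W\to[r]$ and $c\in[s]^r$, let $\gamma_{\pi,c}$ be the coloring that assigns $c_{\pi(j)}$ to each $j\in W$ and $0$ to every other check. Let $\mathcal P$ be the set of all pairs $(\gamma_{\pi,c},\gamma_{\pi,c'})$ with $|W|\le N$. This family does not depend on the seeds.

By \eqref{eq:r} we have $d\le qn/k\le4qN$. So the number of choices of $W$ is
\[
\sum_{f\le N}\binom df\le(4q)^N\left(1+\frac1{4q}\right)^d\le(4eq)^N\le(11q)^N.
\]
Given $W$, a pair is determined by its values on $W$, and it is also determined by $(\pi,c,c')$. Using $11q\le s$ and $11qr\le n/k$, we obtain
\begin{equation}\label{eq:count}
|\mathcal P|\le(11q)^N\min\big\{s^{2N},\ r^Ns^{2r}\big\}\le\Lambda^r.
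\end{equation}

\paragraph*{Three properties of random seeds.}
Call an index $u\in[r]$ \emph{isolated} if $J_{\sigma_u}$ is disjoint from $J_{\sigma_v}$ for all $v\ne u$. We claim that each of the following fails with probability at most $1/8$.
\begin{enumerate}
\item[(a)] $|F|\le N$.
\item[(b)] At least $r/2$ indices are isolated.
\item[(c)] Every pair in $\mathcal P$ that separates $\sigma_u$ for at least $r/4$ indices $u$ separates at least $\eta n$ variables.
\end{enumerate}

For (a), we have $\E|F|\le\frac rn\sum_j|S_j|\le qr$, and Markov's inequality applies.

For (b), any $u\ne v$ satisfy
\[
\Pr[J_{\sigma_u}\cap J_{\sigma_v}\ne\emptyset]\le\sum_j\left(\frac{|S_j|}n\right)^2\le\frac{qk}n\le\frac1{16r}.
\]
So the expected number of non-isolated indices is at most $r/16$, and Markov's inequality applies again.

For (c), fix a pair that separates fewer than $\eta n$ variables. The seeds are independent and uniform, so it separates $\sigma_u$ for at least $r/4$ indices with probability at most $2^r\eta^{r/4}$. By \eqref{eq:count} and a union bound, (c) fails with probability at most $\Lambda^r2^r(16\Lambda)^{-r}=8^{-r}$.

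Thus all three properties hold with probability more than $1/2$. Fix seeds for which they do. Property (a) is the first assertion of the lemma, so it remains to bound the density of $L\cap M$ in a cell $Q$.

\paragraph*{Coloring the seeds.}
Let $W\subseteq F$ be the union of the sets $J_{\sigma_u}$ over isolated $u$. These sets are disjoint, so we may define $\pi(j)=u$ for $j\in J_{\sigma_u}$. Write $\gamma_c=\gamma_{\pi,c}$. By (a), every pair $(\gamma_c,\gamma_{c'})$ belongs to $\mathcal P$.

If $u$ is isolated, then $\sigma_u\in B_{c_u}(\gamma_c)$. So $(\gamma_c,\gamma_{c'})$ separates $\sigma_u$ whenever $u$ is isolated and $c_u\ne c'_u$. Call $c$ and $c'$ \emph{far} if they differ at $r/4$ or more isolated indices. By (c), a far pair separates at least $\eta n$ variables. Each of these variables has $J_i\subseteq W\subseteq F$, so it is free in $Q$. Hence, for far $c$ and $c'$,
\begin{align*}
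\Big|\E_{x\in Q}\big[\phi_{\gamma_c}(x)\overline{\phi_{\gamma_{c'}}(x)}\big]\Big|
&\le e^{-4\eta n/s^2}\tag{by Lemma~\ref{lem:orth}}\\
&\le e^{-4sn/k}\tag{by \eqref{eq:eta}}\\
&\le s^{-r}.\tag{because $n/k\ge r$}
\end{align*}
If $c$ and $c'$ are not far, then by (b) they agree at more than $r/4$ indices. For independent uniform $c,c'\in[s]^r$, this has probability at most $2^rs^{-r/4}$.

\paragraph*{The second moment.}
Let $\Phi=\E_c\phi_{\gamma_c}$. By Lemma~\ref{lem:character}, $\Phi=1$ on $L\cap M$. Bounding the correlation of each pair that is not far by $1$, we conclude that
\[
\frac{\mu(L\cap M\cap Q)}{\mu(Q)}
\le\E_{x\in Q}|\Phi(x)|^2
=\E_{c,c'}\ \E_{x\in Q}\big[\phi_{\gamma_c}(x)\overline{\phi_{\gamma_{c'}}(x)}\big]
\le2^rs^{-r/4}+s^{-r}
\le\big(4s^{-1/4}\big)^r.\qedhere
\]
\end{proof}

\section{Conclusion}

We close with two problems that our arguments leave open.

\subsection{Does adaptivity help at all?}

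We know of no adaptive scheme that beats the non-adaptive one by more than a constant factor in the range of Theorem~\ref{thm:main}.

\begin{conjecture}
$\CCad_k(\Maj_n)=\Theta(\frac nk\log k)$ for all $2\le k\le n/\log n$.
\end{conjecture}

By Theorem~\ref{thm:nondet}, this cannot be proved by bounding the size of each leaf and counting leaves. Our own loss has a specific source. With $s$ colors, a variable that is read $q$ times may be monochromatic with probability only about $s^{-q}$, which limits us to about $k^{1/q}$ colors.

A concrete test case has its variables indexed by $[b]^D$ with $b=2^D$, and lets each query read one axis-parallel hyperplane. For such trees, Theorem~\ref{thm:main} gives depth $\Omega(bD)$, while the block construction uses $O(bD^2)$ queries.

\subsection{Stronger inner functions}

The other conjecture in \cite[Section~6.1]{LRT22} lets each inner function be an ordinary decision tree of depth $O(\sqrt n)$. Our proof does not cover it. Lemma~\ref{lem:character} needs the set of variables read by each check to be fixed. A decision tree may change what it reads when the input is cut and pasted, and so may begin to read variables of another color. A version of that lemma which tolerates such changes would be a natural next step.

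\end{document}
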